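\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\begin{document}

\title{\vspace{-1cm}On graphs that cannot be counted in $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-1.5cm}

\begin{abstract}
A graph $F$ is \emph{countable} if, roughly speaking, every $C_4$-free graph has at least as many copies of $F$ as a dense approximation of it predicts. Conlon, Fox, Sudakov, and Zhao proved that $C_5$ is countable and asked whether the Petersen graph is. We show that it is not. We also prove that a countable graph with $v \geq 3$ vertices has at most $2v-4$ edges, and that there are uncountable graphs of arbitrarily large girth all of whose subgraphs obey this bound. The counterexamples are multipartite graphs built from dilates of a parabola over a finite field.
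\end{abstract}


\section{Introduction}

Let $F$ be a graph with vertex set $[m] = \{1, \dots, m\}$, let $G$ be a graph with vertex set $V$, and let $\mathbf{A} = (A_1, \dots, A_m)$ be a sequence of subsets of $V$. Write $\hom_{\mathbf{A}}(F,G)$ for the number of homomorphisms from $F$ to $G$ that send each $i$ into $A_i$. For $A, B \subseteq V$, let $e_G(A,B)$ be the number of pairs in $A \times B$ that are adjacent in $G$. Both quantities make sense for a \emph{weighted graph}, that is, a symmetric matrix $H \in [0,1]^{V \times V}$:
\[
e_H(A,B) = \sum_{u \in A,\, v \in B} H(u,v), \qquad
\hom_{\mathbf{A}}(F,H) = \sum_{u_1 \in A_1, \dots, u_m \in A_m} ~ \prod_{ij \in E(F)} H(u_i,u_j).
\]
An $n$-vertex $C_4$-free graph has $O(n^{3/2})$ edges, so we say that $H$ is a \emph{$\delta$-approximation} of an $n$-vertex $C_4$-free graph $G$ if
\[
\left| \frac{e_G(A,B)}{n^{3/2}} - \frac{e_H(A,B)}{n^2} \right| \leq \delta \quad \mbox{for all } A, B \subseteq V.
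\]
The next definition is due to Conlon, Fox, Sudakov, and Zhao \cite{cfsz2}. The graph $F$ is \emph{countable} if for each $\varepsilon > 0$ there is a $\delta > 0$ such that
\begin{equation}\label{countable}
\frac{\hom_{\mathbf{A}}(F,G)}{n^{m - |E(F)|/2}} \geq \frac{\hom_{\mathbf{A}}(F,H)}{n^m} - \varepsilon
\end{equation}
for every $n$-vertex $C_4$-free graph $G$, every $\delta$-approximation $H$ of $G$, and every $\mathbf{A}$. Otherwise $F$ is \emph{uncountable}.

Inequality (\ref{countable}) is a counting lemma, which is the part of the regularity method that is hardest to carry over to sparse graphs. Sparse counting lemmas usually assume that $G$ lies inside a random or pseudorandom graph (see \cite{cfz}, for example). The following result from \cite{cfsz1} needs no such assumption.

\begin{theorem}[Conlon, Fox, Sudakov, Zhao]\label{c5}
The cycle $C_5$ is countable.
\end{theorem}

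This counting lemma leads to a $C_5$-removal lemma in $C_4$-free graphs. It also leads to the bound $o(n^{3/2})$ on the number of edges in a uniform hypergraph of girth greater than 5, in contrast with the 3-uniform hypergraphs of girth 5 with $\Omega(n^{3/2})$ edges found by Lazebnik and Verstra\"{e}te \cite{lv}.

In \cite{cfsz2} the same four authors asked which graphs are countable, and gave a recursive construction of a large family that are. In the other direction, they observed that
\begin{center}
a countable graph has girth at least 5.
\end{center}
They also suggested, on heuristic grounds, that every subgraph $F'$ of a countable graph, with $|V(F')| \geq 3$, should satisfy
\begin{equation}\label{sparse}
|E(F')| \leq 2|V(F')| - 4.
\end{equation}
Two graphs were singled out as test cases, the Petersen graph and the dodecahedral graph. Both have girth 5 and satisfy (\ref{sparse}). The question of whether they are countable is restated as an open problem in Section 4 of Conlon's 2026 survey \cite{conlon}. For the related problem of finding the Petersen graph in denser pseudorandom graphs, see Liu, Mubayi, and Munh\'{a} Correia \cite{lmm}.

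Our main theorem answers the question for the Petersen graph, which we denote by $P$.

\begin{theorem}\label{main thm}
The Petersen graph is uncountable. Moreover, there is a $\gamma > 0$ such that for every large prime $q$, there is a graph $G$ with $q^2$ vertices that contains neither $C_4$ nor $P$ and has the following property. There are disjoint sets $V_i \subseteq V(G)$, one for each vertex $i$ of $P$, such that $|V_i| \geq \gamma q^2$ and
\[
\left| e_G(A,B) - \frac{|A||B|}{q} \right| \leq \sqrt{q|A||B|}
\]
whenever $ij \in E(P)$, $A \subseteq V_i$, and $B \subseteq V_j$.
\end{theorem}

Thus the failure is not a matter of a constant factor in (\ref{countable}). The approximation predicts on the order of $n^{5/2}$ copies of $P$, the fifteen bipartite graphs have discrepancy of the smallest possible order, and there is no copy at all. One might suspect that the reason is that $P$ has no vertex of degree 2. The next theorem shows that 2-degenerate graphs can fail as well.

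\begin{theorem}\label{subdivision}
The graphs obtained from $P$ by subdividing one edge once or twice are uncountable.
\end{theorem}

We then turn to general graphs. We prove that (\ref{sparse}) is necessary, and that for bipartite subgraphs it can be strengthened.

\begin{theorem}\label{density}
Let $F$ be a countable graph and let $F'$ be a subgraph of $F$ with $v$ vertices and $e$ edges.
\begin{enumerate}[(i)]
\item If $v \geq 3$, then $e \leq 2v-4$.
\item If $v \geq 4$ and $F'$ is bipartite, then $e \leq 2v-5$.
\end{enumerate}
\end{theorem}

By (i), every countable graph is 3-degenerate. Part (ii) shows that no assumption on the girth can make (\ref{sparse}) sufficient.

\begin{corollary}\label{girth}
For every $g$ there is an uncountable graph of girth greater than $g$ in which every subgraph with at least three vertices satisfies (\ref{sparse}).
\end{corollary}

Behind Theorem \ref{main thm} is the fact that a $C_4$-free graph can have far more copies of $P$ than its density suggests. We determine how many, and we show that the dodecahedral graph, for which the predicted order is $n^5$, behaves differently.

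\begin{theorem}\label{copies}
\begin{enumerate}[(i)]
\item The maximum number of copies of $P$ in an $n$-vertex $C_4$-free graph is $\frac{1}{120} n^3 + o(n^3)$.
\item An $n$-vertex $C_4$-free graph with maximum degree at most $K\sqrt{n}$ has $O_K(n^5)$ copies of the dodecahedral graph.
\end{enumerate}
\end{theorem}

We do not settle the second test case.

\begin{question}[\cite{cfsz2}]\label{dodecahedron}
Is the dodecahedral graph countable?
\end{question}

Our construction is taken, with some changes, from Timmons' work on linear hypergraphs with no Berge-$K_{2,t}$ \cite{timmons}, which in turn builds on \cite{aksv} and \cite{tv}. There the parts are copies of $\mathbb{F}_q^2$, parts $i$ and $j$ are joined along the parabola $\{(t,t^2)\}$ dilated by $\alpha_j - \alpha_i$, and a subgraph is excluded by showing that a system of linear and quadratic equations has no nontrivial solution. We keep one part for each vertex of $F$ and let each edge of $F$ shift its own parabola. The idea of shifting a parabola to destroy triangles is that of Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{aksv}, and Theorem \ref{density} extends it to every graph with enough edges. For the Petersen graph, the equations of fourteen of the edges imply the equation of the fifteenth, so that a single shift is enough. That implication is a classical fact of projective geometry.

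Section \ref{upper} proves the upper bounds in Theorem \ref{copies}. Section \ref{algebra} collects the algebraic lemmas. Section \ref{construction} describes the graph and completes the proofs.


\section{Upper bounds}\label{upper}

A \emph{labeled copy} of $F$ in $G$ is an injective homomorphism from $F$ to $G$. The only property of a $C_4$-free graph used in this section is that two distinct vertices have at most one common neighbor.

\subsection{The upper bound of Theorem \ref{copies}(i)}

Throughout the paper, the vertices of $P$ are called $o$ and $a_i, b_i, c_i$ for $1 \leq i \leq 3$, and its edges are
\begin{equation}\label{petersen}
a_i b_j ~ (i \neq j), \qquad a_i c_i, \qquad b_i c_i, \qquad o c_i.
\end{equation}
In a labeled copy of $P$ in a $C_4$-free graph, the images of $a_1, a_2, a_3$ determine the others. Indeed, $b_i$ is the common neighbor of the two vertices $a_j$ with $j \neq i$, then $c_i$ is the common neighbor of $a_i$ and $b_i$, and $o$ is the common neighbor of $c_1$ and $c_2$. There are therefore at most $n^3$ labeled copies. Since $P$ has 120 automorphisms, there are at most $n^3/120$ copies.

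\subsection{The upper bound of Theorem \ref{copies}(ii)}

\begin{theorem}
An $n$-vertex $C_4$-free graph with maximum degree $\Delta$ has at most $n^2 \Delta^6 + 30 n \Delta^7 + n \Delta^8$ labeled copies of the dodecahedral graph.
\end{theorem}
\begin{proof}
The dodecahedral graph consists of a 10-cycle $u_1 v_1 u_2 v_2 \cdots u_5 v_5$, a 5-cycle whose $i$-th vertex is joined to $u_i$, and another 5-cycle whose $i$-th vertex is joined to $v_i$. Let $V$ be the vertex set of the host graph. For $\mathbf{u} \in V^5$, let $N(\mathbf{u})$ be the number of labeled 5-cycles $z_1 \cdots z_5$ with $z_i$ adjacent to $u_i$ for all $i$. A labeled 10-cycle is determined by $\mathbf{u}$, and it is also determined by $\mathbf{v}$. Summing over labeled 10-cycles, we find that the number of labeled copies is at most
\[
\sum N(\mathbf{u}) N(\mathbf{v}) \leq \frac{1}{2} \sum \left( N(\mathbf{u})^2 + N(\mathbf{v})^2 \right) \leq \sum_{\mathbf{u} \in V^5} N(\mathbf{u})^2.
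\]
The last sum counts a pair $(\mathbf{z}, \mathbf{z}')$ of labeled 5-cycles together with a common neighbor of $z_i$ and $z_i'$ for each $i$. A pair that agrees in exactly $j$ positions contributes at most $\Delta^j$.

There are at most $n \Delta^3$ labeled 5-cycles, because four vertices determine the fifth. For the same reason, at most $\Delta^{4-j}$ of them have prescribed vertices in $j$ given positions when $1 \leq j \leq 4$. Hence the pairs with $j = 0$ contribute at most $(n \Delta^3)^2$. Each of the 30 sets of positions with $1 \leq j \leq 4$ contributes at most $n \Delta^7$, and the pairs with $j = 5$ contribute at most $n \Delta^8$.
\end{proof}

\bigskip

Taking $\Delta \leq K \sqrt{n}$ gives Theorem \ref{copies}(ii).


\section{Constructions}

From now on $q$ is an odd prime, and integers are identified with their residues in $\mathbb{F}_q$ when convenient.

\subsection{Algebraic Lemmas}\label{algebra}

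For $w \in \mathbb{F}_q^*$ and $s \in \mathbb{F}_q$, let
\[
S(w,s) = \{ (wt, wt^2 + s) : t \in \mathbb{F}_q \}.
\]
We begin with a standard estimate.

\begin{lemma}\label{mixing}
Let $\theta \in \{1,-1\}$ and $A, B \subseteq \mathbb{F}_q^2$. The number of pairs $(u,v) \in A \times B$ with $v + \theta u \in S(w,s)$ differs from $|A||B|/q$ by at most $\sqrt{q|A||B|}$.
\end{lemma}
\begin{proof}
For a character $\chi$ of the additive group $\mathbb{F}_q^2$ and a set $T$, write $\chi(T) = \sum_{z \in T} \chi(z)$. The number of pairs is
\[
\frac{1}{q^2} \sum_{\chi} \chi(B) \, \chi(\theta A) \, \overline{\chi(S(w,s))}.
\]
The trivial character contributes $|A||B|/q$. For any other character, $\chi(S(w,s))$ is either 0 or a root of unity times a quadratic Gauss sum, so its absolute value is at most $\sqrt{q}$. Finally, $\sum_{\chi} |\chi(B)| |\chi(\theta A)| \leq q^2 \sqrt{|A||B|}$ by the Cauchy--Schwarz inequality and Parseval's identity.
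\end{proof}

\bigskip

The next lemma is not new. It is a form of the theorems of Hesse and Chasles on polarities (see \cite{coxeter}), and it says that the altitudes of a triangle are concurrent. The proof is the familiar one by the Jacobi identity (see Arnold \cite{arnold}).

\begin{lemma}\label{hesse}
Let $\langle \cdot, \cdot \rangle$ be a nondegenerate symmetric bilinear form on $\mathbb{F}_q^3$. Let $o$ and $a_i, b_i, c_i$ $(1 \leq i \leq 3)$ be ten pairwise linearly independent vectors. If every pair in (\ref{petersen}) other than $oc_3$ is orthogonal, then $\langle o, c_3 \rangle = 0$.
\end{lemma}
\begin{proof}
Define
\begin{eqnarray*}
z_1 & = & \langle a_1, a_3 \rangle a_2 - \langle a_1, a_2 \rangle a_3, \\
z_2 & = & \langle a_2, a_1 \rangle a_3 - \langle a_2, a_3 \rangle a_1, \\
z_3 & = & \langle a_3, a_2 \rangle a_1 - \langle a_3, a_1 \rangle a_2,
\end{eqnarray*}
so that $z_1 + z_2 + z_3 = 0$. The vector $z_i$ is orthogonal to $a_i$. It is also orthogonal to $b_i$, being a combination of the vectors $a_j$ with $j \neq i$. The vectors orthogonal to both $a_i$ and $b_i$ form a 1-dimensional subspace, so $z_i = \lambda_i c_i$ for some $\lambda_i \in \mathbb{F}_q$.

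If $\lambda_3 = 0$, then $a_3$ is orthogonal to $a_1$ and $a_2$. The same is true of $b_3$, so $a_3$ and $b_3$ would be linearly dependent. Thus $\lambda_3 \neq 0$, and
\[
\lambda_3 \langle o, c_3 \rangle = - \lambda_1 \langle o, c_1 \rangle - \lambda_2 \langle o, c_2 \rangle = 0
\]
gives the result.
\end{proof}

\bigskip

For $u = (x,y)$ and $u' = (x',y')$ in $\mathbb{F}_q^2$, write $u \perp u'$ if $u + u' \in S(1,0)$, that is, if $y + y' = (x + x')^2$. Part (ii) of the following lemma is the quadratic character argument of Parsons \cite{parsons}, in coordinates.

\begin{lemma}\label{parabola}
In each statement below, assume that the points named have pairwise distinct first coordinates.
\begin{enumerate}[(i)]
\item Let $o$ and $a_i, b_i, c_i$ $(1 \leq i \leq 3)$ be points of $\mathbb{F}_q^2$. If $\perp$ holds for every pair in (\ref{petersen}) other than $oc_3$, then $o \perp c_3$.
\item Let $q \equiv 3 \pmod 4$. If $\perp$ holds for each pair of the three points $(x_i,y_i)$, $1 \leq i \leq 3$, then some $2x_i^2 - y_i$ is not a square.
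\item There are no four points with $u_1 \perp u_2 \perp u_3 \perp u_4 \perp u_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Associate to $u = (x,y)$ the vector $\hat{u} = (1, x, y - x^2)$, and use the nondegenerate form
\[
\langle (p_1,p_2,p_3), (p_1',p_2',p_3') \rangle = p_1 p_3' + p_3 p_1' - 2 p_2 p_2'.
\]
Then $\langle \hat{u}, \hat{u}' \rangle = y + y' - (x + x')^2$, and points with different first coordinates give linearly independent vectors. Now (i) is Lemma \ref{hesse}. In (iii), the independent vectors $\hat{u}_2$ and $\hat{u}_4$ would both lie in the 1-dimensional subspace orthogonal to $\hat{u}_1$ and $\hat{u}_3$.

For (ii), solving the three equations gives $2x_i^2 - y_i = (x_i - x_j)(x_i - x_k)$ whenever $\{i,j,k\} = \{1,2,3\}$. The product of these three elements is
\[
- (x_1 - x_2)^2 (x_2 - x_3)^2 (x_3 - x_1)^2,
\]
which is not a square.
\end{proof}

\bigskip

The last two lemmas will provide the shifts for Theorem \ref{density}. The first depends on the dilation factors being differences, as they are in \cite{timmons}. This gives the equations a symmetry in addition to the translations of $\mathbb{F}_q^2$.

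\begin{lemma}\label{shift1}
Let $F'$ be a graph with $v \geq 3$ vertices and $e \geq 2v-3$ edges, whose vertices are distinct integers in $[m]$. If $q > m$, then there are elements $s_{ij} \in \mathbb{F}_q$ for which the system
\begin{equation}\label{system1}
y_j - y_i - \frac{(x_j - x_i)^2}{j-i} = s_{ij} \qquad (ij \in E(F'),~ i < j)
\end{equation}
has no solution over $\mathbb{F}_q$.
\end{lemma}
\begin{proof}
For any $\rho, \sigma, \tau \in \mathbb{F}_q$, the left-hand sides of (\ref{system1}) are unchanged by the substitution
\[
x_i \mapsto x_i + \rho + i \tau, \qquad y_i \mapsto y_i + \sigma + 2 \tau x_i + i \tau^2.
\]
Indeed, both $y_j - y_i$ and $(x_j - x_i)^2/(j-i)$ increase by $2\tau(x_j - x_i) + (j-i)\tau^2$. Fix two vertices $a \neq b$. We can choose $\rho$ and $\tau$ to make $x_a = x_b = 0$, and then $\sigma$ to make $y_a = 0$. So if (\ref{system1}) has a solution, it has one with $x_a = x_b = y_a = 0$.

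Negating every $x_i$ preserves these three conditions and the left-hand sides. The number of vectors $(s_{ij})$ for which there is a solution is therefore at most
\[
\frac{q^{v-2} + 1}{2} \cdot q^{v-1} < q^{2v-3} \leq q^e.
\]
Any other vector in $\mathbb{F}_q^e$ has the required property.
\end{proof}

\begin{lemma}\label{shift2}
Let $F'$ be a bipartite graph with parts $L$ and $R$, with $v \geq 4$ vertices and $e \geq 2v-4$ edges. There are elements $s_{ij} \in \mathbb{F}_q$ for which the system
\begin{equation}\label{system2}
y_j - y_i - (x_j - x_i)^2 = s_{ij} \qquad (ij \in E(F'),~ i \in L,~ j \in R)
\end{equation}
has no solution over $\mathbb{F}_q$ in which the $v$ first coordinates are pairwise distinct.
\end{lemma}
\begin{proof}
As $e \geq v$, the graph $F'$ has a cycle, so we may fix distinct $a, a' \in L$ and distinct $b, b' \in R$. Put $Y_i = y_i + x_i^2$ for $i \in L$ and $Y_j = y_j - x_j^2$ for $j \in R$. The left-hand side of (\ref{system2}) becomes $Y_j - Y_i + 2 x_i x_j$. This expression is unchanged by each of the following substitutions, where $i$ ranges over $L$, $j$ ranges over $R$, and $\lambda \neq 0$:
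\begin{center}
$x_i \mapsto x_i + \rho$, ~$Y_j \mapsto Y_j - 2 \rho x_j$; \qquad
$x_j \mapsto x_j + \tau$, ~$Y_i \mapsto Y_i + 2 \tau x_i$;

\medskip

$x_i \mapsto \lambda x_i$, ~$x_j \mapsto \lambda^{-1} x_j$; \qquad
$Y_i \mapsto Y_i + \sigma$, ~$Y_j \mapsto Y_j + \sigma$.
\end{center}
Starting from a solution with $x_a \neq x_{a'}$ and $x_b \neq x_{b'}$, and applying these in order, we reach a solution with
\[
x_a = 0, \qquad x_b = 0, \qquad x_{a'} = 1, \qquad Y_a = 0, \qquad x_{b'} \neq 0.
\]
There are $(q-1) q^{2v-5} < q^e$ assignments that satisfy these conditions, so some vector $(s_{ij}) \in \mathbb{F}_q^e$ arises from none of them.
\end{proof}


\subsection{The Construction}\label{construction}

Let $F$ be a graph of girth at least 5 with vertex set $[m]$, and let $q$ be a prime that is large in terms of $m$. Set
\[
\beta = 2m+1 \qquad \mbox{and} \qquad M = \left\lfloor \frac{q}{10 m \beta^m} \right\rfloor.
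\]
For $i \in [m]$, let
\[
X_i = \left\{ \beta^i M + h : h \in \mathbb{Z},~ 0 \leq h < \frac{M}{8m} \right\} \qquad \mbox{and} \qquad V_i = X_i \times \mathbb{F}_q.
\]
The $X_i$ are pairwise disjoint subsets of $\{0, \dots, q-1\}$. Thus points in different sets $V_i$ have different first coordinates, and $|V_i| \geq \gamma q^2$ for some $\gamma > 0$ depending only on $m$.

Choose a sign $\theta \in \{1,-1\}$. For each edge $ij$ of $F$, choose an integer $w_{ij}$ with $1 \leq |w_{ij}| \leq m$ and an element $s_{ij} \in \mathbb{F}_q$, subject to
\[
w_{ji} = \theta w_{ij} \qquad \mbox{and} \qquad s_{ji} = \theta s_{ij}.
\]
Let $G$ be the graph with vertex set $\mathbb{F}_q^2$ in which $u \in V_i$ is adjacent to $v \in V_j$ exactly when $ij \in E(F)$ and
\begin{equation}\label{adjacent}
v + \theta u \in S(w_{ij}, s_{ij}).
\end{equation}
The condition is symmetric because $S(w_{ji}, s_{ji}) = \theta S(w_{ij}, s_{ij})$. Points outside $V_1 \cup \dots \cup V_m$ are isolated. A labeled copy of $F$ in $G$ is \emph{canonical} if it sends each $i$ into $V_i$.

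\bigskip

\noindent
\textbf{Example}~ If $\theta = -1$, $w_{ij} = j-i$, and $s_{ij} = 0$, then $G$ is a subgraph of the shadow of the hypergraph of \cite{timmons} with $l = 1$, $m_1 = 1$, and $\alpha_i = i$. If $\theta = 1$, $w_{ij} = 1$, and $s_{ij} = 0$, then (\ref{adjacent}) says that $u \perp v$, and $G$ is a subgraph of a polarity graph of $PG(2,q)$.

\bigskip

The point of the next lemma is that the shifts $s_{ij}$ are arbitrary.

\begin{lemma}\label{c4 free}
The graph $G$ is $C_4$-free.
\end{lemma}
\begin{proof}
The parts visited by a 4-cycle of $G$ form a closed walk of length four in $F$. Since $F$ has no 4-cycle, two opposite vertices $u = (x,y)$ and $u' = (x',y')$ of the cycle lie in the same part $V_i$. Let the other two vertices be $v \in V_j$ and $v' \in V_k$, with first coordinates $z$ and $z'$. Neither $j$ nor $k$ equals $i$.

By (\ref{adjacent}) there are $t, t' \in \mathbb{F}_q$ with
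\[
v + \theta u = (w_{ij} t, w_{ij} t^2 + s_{ij}) \qquad \mbox{and} \qquad v + \theta u' = (w_{ij} t', w_{ij} t'^2 + s_{ij}).
\]
Subtracting gives $\theta(u - u') = w_{ij}(t - t')(1, t + t')$. As $u \neq u'$, we have $x \neq x'$ and
\[
\frac{y - y'}{x - x'} = t + t' = \frac{2z + \theta(x + x')}{w_{ij}}.
\]
The same holds with $z'$ and $w_{ik}$ in place of $z$ and $w_{ij}$. Hence $q$ divides the integer
\[
E = w_{ik} \left( 2z + \theta(x + x') \right) - w_{ij} \left( 2z' + \theta(x + x') \right).
\]

If $j = k$, this gives $z = z'$. A neighbor of $u$ in $V_j$ is determined by its first coordinate, so $v = v'$, a contradiction.

Now let $j \neq k$. By the definition of $X_i$, $X_j$, and $X_k$, we have $|E - 2MD| < M$, where
\[
D = w_{ik} \beta^j - w_{ij} \beta^k + \theta (w_{ik} - w_{ij}) \beta^i.
\]
The three exponents are distinct. The three coefficients have absolute value at most $\beta - 1$, and they are not all zero. The highest nonzero term is then larger in absolute value than the sum of the others, so $D \neq 0$. Also $|D| \leq 4m \beta^m$. It follows that
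\[
M < |E| < (8m \beta^m + 1) M < q,
\]
and $q$ cannot divide $E$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that for infinitely many primes $q$, there are choices of $\theta$, $w_{ij}$, $s_{ij}$, and sets $A_i \subseteq V_i$ with $|A_i| \geq |V_i|/3$, such that $\hom_{\mathbf{A}}(F,G) = 0$. Then $F$ is uncountable.
\end{lemma}
\begin{proof}
The graph $G$ has $n = q^2$ vertices and is $C_4$-free by Lemma \ref{c4 free}. Let $H(u,v) = 1$ if $u \in V_i$ and $v \in V_j$ for some edge $ij$ of $F$, and let $H(u,v) = 0$ otherwise. Given $A, B \subseteq \mathbb{F}_q^2$, apply Lemma \ref{mixing} to $A \cap V_i$ and $B \cap V_j$ for each of the at most $m^2$ ordered pairs $(i,j)$ with $ij \in E(F)$. This gives
\[
\left| \frac{e_G(A,B)}{q^3} - \frac{e_H(A,B)}{q^4} \right| \leq \frac{m^2 q^{5/2}}{q^3} = \frac{m^2}{\sqrt{q}}.
\]
For any fixed $\delta > 0$, then, $H$ is a $\delta$-approximation of $G$ once $q$ is large. On the other hand,
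\[
\hom_{\mathbf{A}}(F,H) = \prod_{i=1}^m |A_i| \geq (\gamma/3)^m n^m.
\]
So (\ref{countable}) fails for $\varepsilon = \frac{1}{2} (\gamma/3)^m$, however $\delta$ is chosen.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $F = P$, with its vertices numbered in any order. Take $\theta = 1$ and $w_{ij} = 1$ for all edges. Let the shift be 1 on the edge $oc_3$ and 0 on the other fourteen edges.

Suppose that $G$ has a canonical copy of $P$. Its ten vertices have distinct first coordinates, and $\perp$ holds along every edge other than $oc_3$. Let $(x,y)$ and $(x',y')$ be the images of $o$ and $c_3$. Lemma \ref{parabola}(i) gives
\[
y + y' = (x + x')^2,
\]
whereas the adjacency of these two vertices in $G$ means that
\[
y + y' = (x + x')^2 + 1.
\]
Hence there is no canonical copy, and $P$ is uncountable by Lemma \ref{criterion} with $A_i = V_i$. The estimate for $e_G(A,B)$ is Lemma \ref{mixing}, and $G$ is $C_4$-free by Lemma \ref{c4 free}.

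It remains to exclude the other copies of $P$. Given a labeled copy, let $\pi(i)$ be the index of the part that contains the image of $i$. Then $\pi$ is a homomorphism from $P$ to itself. Any two vertices of $P$ lie on a common 5-cycle, and a closed walk of length five in a triangle-free graph has no repeated vertex. Thus $\pi$ is injective, so it is an automorphism. Composing the labeled copy with $\pi^{-1}$ gives a canonical copy, which is impossible.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{subdivision}]
Since $P$ is edge-transitive, we may assume that $F$ is obtained by subdividing $oc_3$. This graph has girth 5. Take $\theta = 1$, and take $w_{ij} = 1$ and $s_{ij} = 0$ for all edges. In any canonical copy of $F$, the images of $o$ and $c_3$ satisfy $\perp$ by Lemma \ref{parabola}(i).

If the edge is subdivided twice, then the images of $o$, $c_3$, and the two new vertices contradict Lemma \ref{parabola}(iii). So there is no canonical copy, and Lemma \ref{criterion} applies with $A_i = V_i$.

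If the edge is subdivided once, let $q \equiv 3 \pmod 4$ and
\[
A_i = \{ (x,y) \in V_i : 2x^2 - y \mbox{ is a square in } \mathbb{F}_q \}.
\]
Then $|A_i| \geq |V_i|/2$. In a homomorphism counted by $\hom_{\mathbf{A}}(F,G)$, the images of $o$, $c_3$, and the new vertex would contradict Lemma \ref{parabola}(ii). Again Lemma \ref{criterion} applies.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{density}]
As $F$ is countable, it has girth at least 5 \cite{cfsz2}, so the construction applies to it. Take $\theta = -1$. Condition (\ref{adjacent}) for $(x_i,y_i) \in V_i$ and $(x_j,y_j) \in V_j$ now reads
\[
y_j - y_i - \frac{(x_j - x_i)^2}{w_{ij}} = s_{ij}.
\]
On the edges of $F$ that are not in $F'$, put $w_{ij} = j-i$ and $s_{ij} = 0$.

Suppose that $v \geq 3$ and $e \geq 2v-3$. On the edges of $F'$, put $w_{ij} = j-i$ and use the shifts given by Lemma \ref{shift1}. A canonical copy of $F$ would give a solution of (\ref{system1}).

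Suppose instead that $F'$ is bipartite with parts $L$ and $R$, that $v \geq 4$, and that $e \geq 2v-4$. On the edges $ij$ of $F'$ with $i \in L$ and $j \in R$, put $w_{ij} = 1$ and use the shifts given by Lemma \ref{shift2}. A canonical copy of $F$ would give a solution of (\ref{system2}) with pairwise distinct first coordinates.

In both cases $G$ has no canonical copy of $F$ for any large prime $q$. By Lemma \ref{criterion}, this contradicts the countability of $F$.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \ref{girth}]
It is well known that there is a bipartite graph with girth greater than $g$ and average degree at least 4. Among its subgraphs with $v \geq 4$ vertices and $e \geq 2v-4$ edges, let $F$ be minimal under inclusion. Then $F$ is uncountable by Theorem \ref{density}(ii). By minimality, $F$ has exactly $2v-4$ edges, and every proper subgraph with at least four vertices satisfies (\ref{sparse}). A subgraph with three vertices has at most two edges, so it satisfies (\ref{sparse}) too.
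\end{proof}

\bigskip

\begin{proof}[Proof of the lower bound in Theorem \ref{copies}(i)]
We use the polarity graph of Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers}. Its vertices are the $q^2+q+1$ one-dimensional subspaces of $\mathbb{F}_q^3$, two distinct ones being adjacent if they are orthogonal under the dot product. It is $C_4$-free. Given vectors $a_1, a_2, a_3$, put
\[
b_1 = a_2 \times a_3, \quad b_2 = a_3 \times a_1, \quad b_3 = a_1 \times a_2, \quad c_i = a_i \times b_i, \quad o = c_1 \times c_2.
\]
If these ten vectors are pairwise linearly independent, then they span the vertices of a labeled copy of $P$ by Lemma \ref{hesse}.

Over $\mathbb{Q}$, the vectors $a_1 = (1,0,0)$, $a_2 = (1,1,0)$, and $a_3 = (1,2,3)$ give
\begin{center}
$b_1 = (3,-3,1)$, ~$b_2 = (0,3,-2)$, ~$b_3 = (0,0,1)$,

\smallskip

$c_1 = (0,-1,-3)$, ~$c_2 = (-2,2,3)$, ~$c_3 = (2,-1,0)$, ~$o = (3,6,-2)$,
\end{center}
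and no two of the ten are proportional. So for each of the 45 pairs, some $2 \times 2$ minor is a nonzero integer polynomial in the nine coordinates of $a_1, a_2, a_3$. For large $q$ these polynomials remain nonzero modulo $q$, and each has $O(q^8)$ zeros in $\mathbb{F}_q^9$. After dividing by $(q-1)^3$ to account for scaling, we obtain $q^6 - O(q^5)$ labeled copies of $P$.

Given $n$, let $q$ be the largest prime with $q^2+q+1 \leq n$, and add isolated vertices. By the Prime Number Theorem, $q = (1 - o(1))\sqrt{n}$, so there are $\frac{1}{120} n^3 - o(n^3)$ copies of $P$.
\end{proof}


\section{Concluding Remarks}

The proof of Theorem \ref{main thm} uses nothing about the Petersen graph beyond its girth and Lemma \ref{hesse}, and other facts about the geometry of $PG(2,q)$ can be used in Lemma \ref{criterion}. For instance, $PG(2,q)$ has no Fano subplane when $q$ is odd. Taking $\theta = 1$, $w_{ij} = 1$, and $s_{ij} = 0$ then shows that the Heawood graph is uncountable. It appears that a classification of the countable graphs will have to take incidence theorems into account.

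One edge of $P$ being forced by the others is what produces the extra factor of $\sqrt{n}$ in Theorem \ref{copies}(i). Theorem \ref{copies}(ii) shows that the dodecahedral graph has no such excess, so Question \ref{dodecahedron} seems to require a different idea. In the notation of Section \ref{upper}, the issue is whether $N(\mathbf{u})$ and $N(\mathbf{v})$ can be negatively correlated, over the 10-cycles of a $C_4$-free graph, in a way that no dense approximation detects.


\end{document}
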